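\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\jj}{{\boldsymbol{j}}}
\newcommand{\kk}{{\boldsymbol{k}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\seq}{\mathrm{Seq}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\chr}{\mathrm{ch}}
\DeclareMathOperator{\gdim}{gdim}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\pf}{{}'\mathbf{f}}
\newcommand{\Af}{{}_{\mathcal{A}}\mathbf{f}}
\newcommand{\rad}{\mathcal{I}}

\title{A short proof of the Khovanov--Lauda categorification theorem}
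\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, over any field, that projective modules over the
Khovanov--Lauda algebras of a graph categorify $U_q^-(\mathfrak{g})$. One
observation about runs of equal letters in a sequence takes the place of the
theory of simple modules and of the explicit categorified Serre relation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem of Khovanov and Lauda~\cite{KL} that
realizes the integral form of $U^-=U_q^-(\mathfrak{g})$ as a Grothendieck ring.
The Kac--Moody algebra $\mathfrak{g}$ may be any simply-laced one, and the ground
field $\Bbbk$ is arbitrary.

The algebras $R(\nu)$ in that theorem were introduced by Khovanov and Lauda and,
independently, by Rouquier~\cite{Rou}. The hard part of the theorem is that
divided powers generate the whole Grothendieck ring. It is obtained
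in~\cite[Section 3.2]{KL} by carrying over to $R(\nu)$ the branching theory of
affine Hecke algebras, due to Kleshchev, Grojnowski and Vazirani and presented
in~\cite[Chapter 5]{KleBook}. One analyzes heads of induced modules and socles of
restricted ones, constructs crystal operators, proves that irreducible characters
are linearly independent, and then dualizes. Brundan's survey~\cite{Bru} relies
on the same theory. Varagnolo and Vasserot~\cite{VV} used perverse sheaves to
match indecomposable projectives with the canonical basis, in characteristic zero
and for a suitable choice of signs in the relations.

Let $\Gamma$ be a graph with vertex set $I$, finite or infinite, having neither
loops nor multiple edges. Put $i\cdot i=2$, and for $i\neq j$ put $i\cdot j=-1$
or $0$ according as $i$ and $j$ are adjacent or not. The $\Q(q)$-algebra $U^-$ is
the quotient of the free algebra on symbols $\theta_i$, $i\in I$, by the ideal
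generated by the Serre elements
\begin{equation}\label{eq-serre}
\begin{array}{ll}
 \theta_i\theta_j-\theta_j\theta_i & (i\cdot j=0),\\[3pt]
 \theta_i^2\theta_j-(q+q^{-1})\theta_i\theta_j\theta_i+\theta_j\theta_i^2
 & (i\cdot j=-1).
\end{array}
\end{equation}
Its integral form $\Af$ is generated over $\Z[q,q^{-1}]$ by the divided powers
$\theta_i^{(n)}=\theta_i^n/[n]!$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$ and
$[n]!=[1]\cdots[n]$.

In Section~\ref{sec-algebras} we recall the graded $\Bbbk$-algebras $R(\nu)$,
$\nu\in\N[I]$, and prove the few standard facts about them that we need. Write
$K_0(R(\nu))$ for the Grothendieck group of finitely generated graded projective
modules and $K_0(R)$ for the sum of these groups over all $\nu$. Induction and
restriction provide a product and a coproduct on $K_0(R)$, and each divided power
has a counterpart $P_{i^{(n)}}$ among the projectives. In
Section~\ref{sec-ring} we prove the following statement, which is
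\cite[Theorem 1.1]{KL}.

\begin{thm}\label{thm-main}
For every $\Gamma$ and every field $\Bbbk$, the assignment
$\theta_i^{(n)}\mapsto[P_{i^{(n)}}]$ extends to an isomorphism
$\gamma\colon\Af\to K_0(R)$ of $\N[I]$-graded twisted bialgebras over
$\Z[q,q^{-1}]$.
\end{thm}

The twist refers to the product~\eqref{eq-twist} on the tensor square.

The proof rests on Lemma~\ref{lem-runs}. Cut a sequence $\ii$ of vertices into
maximal runs of equal letters, and compare sequences lexicographically by the
lengths of their runs. A permutation that fixes $\ii$ either preserves each run
or has a reduced diagram passing through a higher sequence. Modulo higher
sequences, the projective attached to $\ii$ therefore has only nilHecke
endomorphisms. By the Krull--Schmidt theorem, the corresponding product of
divided powers contains at most one indecomposable summand not already seen
higher up. This gives surjectivity over $\Z[q,q^{-1}]$ in one step. It also
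bounds the rank of $K_0(R(2i+j))$ by $2$, which forces the Serre relation.

The argument uses no simple modules, crystal operators or Mackey filtration, and
it quotes no result about $R(\nu)$. Apart from textbook algebra and the
definitions in~\cite[Chapter 1]{Lus}, its one outside input is the quantum
Gabber--Kac theorem. This is a statement about $U^-$ alone, and it is an input
to~\cite{KL} as well.

Several ingredients have precedents. The results of Section~\ref{sec-algebras}
and the use of the bilinear form to prove injectivity are from~\cite{KL}; for
the basis theorem we follow the method of~\cite{Rou}. Triangularity of divided
power monomials appears at the end of~\cite[Section 3.2]{KL}, and in terms of
extremal words in~\cite[Section 2.8]{KleCusp}. In both places it is deduced from
the branching theory. Webster~\cite{Web} bounds the number of indecomposable
projectives over tensor product algebras by isolating one leading summand at a
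time. Kleshchev, Loubert and Miemietz~\cite{KLM} filter $R(\nu)$ in type $A$ by
idempotent ideals indexed by root partitions, and find rings of symmetric
polynomials as the corner algebras. Mathas and Tubbenhauer~\cite{MT} construct
related filtrations in finite type from crystals. What we believe to be new is
the direct proof of Lemma~\ref{lem-runs}, valid for every graph, and the
derivation from it of both surjectivity and the Serre relation.

\section{The algebras $R(\nu)$ and their projective modules}
\label{sec-algebras}

\subsection{Generators and relations}

Let $\nu=\sum\nu_i i\in\N[I]$ and $m=|\nu|=\sum\nu_i$. The set $\seq(\nu)$
consists of the sequences $\ii=i_1\dots i_m$ containing each vertex $i$ exactly
$\nu_i$ times. The group $S_m$, with simple transpositions $s_k$ and length
function $\ell$, acts on it by $(w\ii)_{w(k)}=i_k$. It also acts on
$\Pol_m=\Bbbk[x_1,\dots,x_m]$, with ring of invariants $\Sym_m$. Set
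\[
 \partial_k f=\frac{f-s_kf}{x_k-x_{k+1}},\qquad
 Q_{ij}(u,v)=\begin{cases}
 0&\text{if } i=j,\\ 1&\text{if } i\cdot j=0,\\ u+v&\text{if } i\cdot j=-1.
 \end{cases}
\]

The algebra $R(\nu)$ has three kinds of generators: orthogonal idempotents
$1_\ii$, $\ii\in\seq(\nu)$, with sum $1$; dots $x_1,\dots,x_m$, which commute
with each other and with the $1_\ii$; and crossings $\tau_1,\dots,\tau_{m-1}$.
The remaining relations, in which $f\in\Pol_m$, are
\begin{gather}
 \tau_k1_\ii=1_{s_k\ii}\tau_k,\qquad
 \tau_k\tau_l=\tau_l\tau_k\quad\text{if } |k-l|>1,\label{eq-far}\\
 (\tau_kf-s_k(f)\tau_k)1_\ii=\delta_{i_k,i_{k+1}}\partial_k(f)1_\ii,
 \label{eq-dot}\\
 \tau_k^21_\ii=Q_{i_ki_{k+1}}(x_k,x_{k+1})1_\ii,\label{eq-square}\\
 (\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1})1_\ii=
 \begin{cases}
 1_\ii&\text{if } i_k=i_{k+2},\ i_k\cdot i_{k+1}=-1,\\
 0&\text{otherwise.}
 \end{cases}\label{eq-braid}
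\end{gather}
The grading is given by $\deg 1_\ii=0$, $\deg x_k=2$ and
$\deg\tau_k1_\ii=-i_k\cdot i_{k+1}$. These are the relations
of~\cite[Section 2.1]{KL} in algebraic notation. Products are drawn as diagrams
of labelled strands, with the rightmost factor at the bottom.

Placing diagrams side by side gives a non-unital homomorphism
$R(\nu)\otimes R(\nu')\to R(\nu+\nu')$. We write $y\otimes y'$ also for the image
of $y\otimes y'$, and $1_{\nu,\nu'}$ for the image of the unit.

\subsection{The polynomial action and a basis}

Choose a total order on $I$. For $i\ne j$ let $p_{ij}=Q_{ij}$ if $i<j$ and
$p_{ij}=1$ if $i>j$, so that
\begin{equation}\label{eq-pp}
 p_{ij}(u,v)\,p_{ji}(v,u)=Q_{ij}(u,v).
\end{equation}
Given $\ii\in\seq(\nu)$ and $a<b$, define an operator $X_{ab}$ on $\Pol_m$ by
\[
 X_{ab}f=\begin{cases}
 p_{i_ai_b}(x_a,x_b)\,f&\text{if } i_a\neq i_b,\\
 (f-(a\,b)f)/(x_a-x_b)&\text{if } i_a=i_b.
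 \end{cases}
\]

\begin{prop}\label{prop-action}
The algebra $R(\nu)$ acts on $\bigoplus_{\ii}\Pol_m v_\ii$, with $1_\ii$ the
projection to the summand $\Pol_mv_\ii$, dots acting by multiplication, and
\[
 \tau_k(fv_\ii)=s_k(X_{k,k+1}f)\,v_{s_k\ii}.
\]
\end{prop}

\begin{proof}
When $i_k=i_{k+1}$ the crossing acts by $s_k\partial_k=\partial_k$.
Relation~\eqref{eq-far} is clear, \eqref{eq-dot} is the twisted Leibniz rule for
$\partial_k$, and \eqref{eq-square} follows from $\partial_k^2=0$
and~\eqref{eq-pp}. In~\eqref{eq-braid} we may take $k=1$. Let $t=(1\,3)$. Moving
all permutations to the left, we find that the left side acts on $\Pol_mv_\ii$
by $tD$, where
\[
 D=X_{23}X_{13}X_{12}-X_{12}X_{13}X_{23}.
\]
If $i_1,i_2,i_3$ are distinct, the three operators commute and $D=0$. If they are
all equal, $D=0$ is the braid relation for divided differences. If
$i_1=i_2\ne i_3$, then $X_{13}X_{23}$ is a polynomial symmetric in $x_1,x_2$. It
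commutes with $X_{12}$, so $D=0$. The case $i_1\neq i_2=i_3$ is the same, with
$X_{12}X_{13}$ symmetric in $x_2,x_3$. Finally, let $i_1=i_3=i$ and $i_2=j\ne i$.
With $g=p_{ij}(x_1,x_2)$ and $h=p_{ji}(x_2,x_3)$ we get
\[
 D=\frac{g\,t(h)-h\,t(g)}{x_1-x_3}\;t
  =\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}\;t .
\]
Thus $tD=1$ if $i\cdot j=-1$, and $tD=0$ if $i\cdot j=0$.
\end{proof}

Pick a reduced expression for each $w\in S_m$, and let $\tau_w$ be the
corresponding product of crossings. Put $P_\ii=R(\nu)1_\ii$.

\begin{thm}\label{thm-basis}
For any choice of reduced expressions, the elements $\tau_w1_\ii$, $w\in S_m$,
form a basis of $P_\ii$ as a left $\Pol_m$-module. The action in
Proposition~\ref{prop-action} is faithful.
\end{thm}

\begin{proof}
Consider a product of generators modulo products with fewer crossings.
By~\eqref{eq-dot} its dots can be moved to the left. By~\eqref{eq-far}
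and~\eqref{eq-braid} we can apply braid moves to its crossings. Such moves turn a
reduced word into the chosen one, and a non-reduced word into one containing some
$\tau_k^2$, which has fewer crossings after applying~\eqref{eq-square}. Induction
on the number of crossings shows that the $\tau_w1_\ii$ span.

On each summand, $\tau_k$ acts on polynomials as $a+bs_k$, with $a,b$ rational
functions and $b\neq0$. Hence $\tau_w1_\ii$ acts as
\[
 c_ww+\sum_{\ell(u)<\ell(w)}c_uu,\qquad
 c_u\in\Bbbk(x_1,\dots,x_m),\quad c_w\neq0 .
\]
By Dedekind's lemma, distinct permutations are linearly independent over
$\Bbbk(x_1,\dots,x_m)$ as maps on $\Pol_m$. Looking at a longest $w$ with
$f_w\ne0$, we see that $\sum f_w\tau_w1_\ii$ acts nontrivially unless all the
polynomials $f_w$ vanish.
\end{proof}

\subsection{Induction and restriction}\label{subsec-indres}

All modules are graded left modules. We write $M\{a\}$ for $M$ shifted up by $a$,
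$\gdim M=\sum_d q^d\dim M_d$ for the graded dimension, and $M^{\oplus f}$, where
$f=\sum f_aq^a\in\N[q,q^{-1}]$, for the sum of $f_a$ copies of $M\{a\}$ over all
$a$.

Call a graded $\Bbbk$-algebra $A$ \emph{Laurentian} if each $A_d$ is
finite-dimensional and $A_d=0$ for $d\ll0$. By Theorem~\ref{thm-basis}, the
algebras $R(\nu)$ and $R(\nu)\otimes R(\nu')$ are Laurentian. Degree zero maps
between finitely generated projective $A$-modules form finite-dimensional spaces,
so the Krull--Schmidt theorem holds for these modules. Their Grothendieck group
$K_0(A)$, with $q[P]=[P\{1\}]$, is therefore a free $\Z[q,q^{-1}]$-module, with
one basis element for each indecomposable up to shift.

Induction along $R(\nu)\otimes R(\nu')\to R(\nu+\nu')$ takes the outer tensor
product $R(\nu)e\boxtimes R(\nu')e'$ to $R(\nu+\nu')(e\otimes e')$, for any
degree zero idempotents $e,e'$. It makes $K_0(R)$ an associative unital algebra
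in which $[P_\ii][P_\jj]=[P_{\ii\jj}]$. Restriction is the functor
$\Res_{\nu,\nu'}M=1_{\nu,\nu'}M$.

For a sequence $\kk$ of length $m$ and a subset $Y\subset\{1,\dots,m\}$ with
complement $Y'$, let $\kk_Y$ be the subsequence in the positions $Y$, and let
\[
 d(Y)=-\sum_{a<b,\ a\in Y',\ b\in Y}k_a\cdot k_b .
\]

\begin{prop}\label{prop-res}
For $\kk\in\seq(\nu+\nu')$ we have
\[
 \Res_{\nu,\nu'}P_\kk\;\cong\bigoplus_{Y:\ \kk_Y\in\seq(\nu)}
 \big(P_{\kk_Y}\boxtimes P_{\kk_{Y'}}\big)\{d(Y)\}.
\]
In particular, restriction preserves finitely generated projectives.
\end{prop}

\begin{proof}
Let $n=|\nu|$ and $m=|\nu+\nu'|$. For $|Y|=n$ let $u_Y$ be the permutation that
moves $Y$ to the first $n$ places and is increasing on $Y$ and on $Y'$. Then
$\tau_{u_Y}1_\kk$ has degree $d(Y)$. Every $w\in S_m$ factors uniquely as $vu_Y$
with $v\in S_n\times S_{m-n}$, and the lengths add. Choose the reduced
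expressions accordingly. The element $\tau_w1_\kk$ is fixed by $1_{\nu,\nu'}$ if
$\kk_Y\in\seq(\nu)$ and is killed by it otherwise. By Theorem~\ref{thm-basis},
the maps $y\mapsto y\tau_{u_Y}1_\kk$ together carry a basis of the right side
bijectively to a basis of the left side.
\end{proof}

\subsection{Divided powers}\label{subsec-divided}

For $\nu=ni$ there is only one sequence, and $R(ni)$ is the nilHecke algebra,
acting on $\Pol_n$. Define $P_{i^{(n)}}=\Pol_n\{-n(n-1)/2\}$.

\begin{prop}\label{prop-nil}
We have $R(ni)\cong P_{i^{(n)}}^{\oplus[n]!}$ as left modules. There is a degree
zero idempotent $e_n\in R(ni)$ such that
\[
 R(ni)e_n\cong\Pol_n,\qquad e_nR(ni)e_n\cong\Sym_n,\qquad
 R(ni)e_nR(ni)=R(ni).
\]
\end{prop}

\begin{proof}
The monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_k\le n-k$ form a basis of
$\Pol_n$ over $\Sym_n$. Their degrees are counted by
\[
 \pi(q)=\sum_{w\in S_n}q^{2\ell(w)}=q^{n(n-1)/2}[n]!.
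\]
So the algebra $E$ of $\Sym_n$-linear endomorphisms of $\Pol_n$ is a graded
matrix algebra over $\Sym_n$, and $E\cong\Pol_n^{\oplus\pi(q^{-1})}$ as a left
module. By Theorem~\ref{thm-basis}, $R(ni)$ embeds in $E$ and has the same graded
dimension. Hence $R(ni)=E$, and we take for $e_n$ the diagonal matrix unit
belonging to the monomial $1$.
\end{proof}

A \emph{run} of $\ii\in\seq(\nu)$ is a maximal interval of positions on which
$\ii$ is constant. Write $\ii=c_1^{a_1}\dots c_r^{a_r}$, where $a_1,\dots,a_r$
are the lengths of the runs and $c_1,\dots,c_r\in I$ are their letters. Let
$N_\ii\subset1_\ii R(\nu)1_\ii$ be the image of
$R(a_1c_1)\otimes\dots\otimes R(a_rc_r)$, and let
\[
 e_\ii=e_{a_1}\otimes\dots\otimes e_{a_r}\in N_\ii .
\]
Proposition~\ref{prop-nil} has three consequences.
\begin{enumerate}
\item[(a)] The idempotents $e_\ii$ and $1_\ii$ generate the same two-sided ideal
of $R(\nu)$.
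\item[(b)] The algebra $e_\ii N_\ii e_\ii$ vanishes in negative degrees and is
spanned by $e_\ii$ in degree zero.
\item[(c)] The class $[R(\nu)e_\ii]$ equals
$[P_{c_1^{(a_1)}}]\cdots[P_{c_r^{(a_r)}}]$ up to a power of $q$.
\end{enumerate}

\section{The Grothendieck ring and the quantum group}\label{sec-ring}

\subsection{Runs and a spanning set for $K_0$}

Define a partial order on $\seq(\nu)$ by declaring $\jj>\ii$ when the list of run
lengths of $\jj$ is lexicographically greater than that of $\ii$. For instance,
$iij>jii>iji$, with lists $(2,1)$, $(1,2)$ and $(1,1,1)$. Let $J_\ii$ be the
two-sided ideal of $R(\nu)$ generated by all $1_\jj$ with $\jj>\ii$.

\begin{lem}\label{lem-runs}
For every $\ii\in\seq(\nu)$ we have $1_\ii R(\nu)1_\ii\subset N_\ii+J_\ii$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-basis} it is enough to find, for each $w$ with $w\ii=\ii$,
one reduced expression for which $\tau_w1_\ii$ lies in $N_\ii$ or in $J_\ii$. If
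$w$ preserves every run, then $w\in S_{a_1}\times\dots\times S_{a_r}$ and
$\tau_w1_\ii\in N_\ii$.

Otherwise let $B$ be the leftmost run with $w(B)\neq B$, and let $b$ be its last
position. The positions to the left of $B$ are permuted among themselves, so
$w(p)\in B$ for some $p>b$. Take the smallest such $p$. Then $i_p=i_{w(p)}=i_b$,
and
\[
 w(k)>b\ge w(p)\qquad\text{for } b<k<p .
\]
The cycle $u=s_{b+1}s_{b+2}\cdots s_{p-1}$ moves position $p$ to position $b+1$.
Its inversions are the pairs $(k,p)$ with $b<k<p$, and we have just seen that
these are inversions of $w$. Hence $w=w'u$ with $\ell(w)=\ell(w')+\ell(u)$, and
for a suitable reduced expression
\[
 \tau_w1_\ii=\tau_{w'}\,1_{u\ii}\,\tau_u .
\]
The sequence $u\ii$ begins with $i_1\dots i_b\,i_b$. Its runs to the left of $B$
are those of $\ii$, and its next run is longer than $B$. Thus $u\ii>\ii$ and
$\tau_w1_\ii\in J_\ii$.
\end{proof}

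\begin{example}
Take $\ii=iijki$ with $i,j,k$ distinct, and $w=(2\,5)$. Here $B=\{1,2\}$ and
$p=5$. The thick strand has to cross the strands labelled $j$ and $k$, and it can
do so before anything else happens.
\[
\begin{tikzpicture}[xscale=0.95,yscale=1.2]
 \draw (1,0)--(1,2);
 \draw (2,0)--(2,1)--(5,2);
 \draw (3,0)--(4,1)--(3,2);
 \draw (4,0)--(5,1)--(4,2);
 \draw[line width=1.6pt] (5,0)--(3,1)--(2,2);
 \draw[dashed] (0.5,1)--(5.6,1);
 \foreach \x/\lab in {1/i,2/i,3/j,4/k,5/i}
   {\node[below] at (\x,0) {$\lab$}; \node[above] at (\x,2) {$\lab$};}
 \node[right] at (5.7,1) {$u\ii=iiijk$};
 \node[left] at (0.5,0.5) {$u$};
 \node[left] at (0.5,1.5) {$w'$};
\end{tikzpicture}
\]
The run lengths are $(2,1,1,1)$ at the bottom and $(3,1,1)$ on the dashed line.
\end{example}

The passage from Lemma~\ref{lem-runs} to $K_0$ is formal. Let $A$ be a Laurentian
algebra and $(e_t)$ a family of degree zero idempotents, indexed by a finite
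poset, which generate $A$ as a two-sided ideal. Put $J_t=\sum_{u>t}Ae_uA$. We
call the family \emph{triangular} if every algebra $e_t(A/J_t)e_t$ vanishes in
negative degrees and is spanned by $e_t$ in degree zero.

\begin{lem}\label{lem-triangular}
If $(e_t)$ is triangular, then $K_0(A)$ is spanned over $\Z[q,q^{-1}]$ by the
classes $[Ae_t]$ with $e_t\notin J_t$.
\end{lem}

\begin{proof}
Suppose that a degree zero idempotent $f$ lies in $\sum_{u\in U}Ae_uA$ for some
set $U$ of indices. Write $f=\sum_s y_se_{u_s}z_s$ with $y_s,z_s$ homogeneous.
Right multiplication by the elements $z_sf$ maps a finite sum of shifts of the
$Ae_{u_s}$ onto $Af$, and this map splits. By Krull--Schmidt,
\begin{itemize}
\item[($*$)] every indecomposable summand of $Af$ is a shift of a summand of some
$Ae_u$ with $u\in U$.
\end{itemize}

Let $K$ be the span in the statement. We show by descending induction on $t$ that
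the indecomposable summands of $Ae_t$ have their classes in $K$. Write
$e_t=f_1+\dots+f_n$ with the $f_s$ orthogonal and primitive in $A_0$, so that the
$Af_s$ are indecomposable. If $f_s\in J_t$, then $[Af_s]\in K$ by ($*$) and
induction. The other $f_s$ give nonzero orthogonal idempotents in the degree zero
part of $e_t(A/J_t)e_t$, which has dimension at most one. So there is at most one
of them, say $f_1$. If it exists, then $e_t\notin J_t$ and
\[
 [Af_1]=[Ae_t]-\sum_{s>1}[Af_s]\in K .
\]
This completes the induction. Applying ($*$) to $f=1$ gives $K=K_0(A)$.
\end{proof}

\begin{thm}\label{thm-span}
The $\Z[q,q^{-1}]$-module $K_0(R(\nu))$ is spanned by the classes
$[R(\nu)e_\ii]$ with $1_\ii\notin J_\ii$. In particular, the classes
$[P_{i^{(n)}}]$ generate the algebra $K_0(R)$.
\end{thm}

\begin{proof}
By (a), the $e_\ii$ generate the unit ideal, and those $e_\jj$ with $\jj>\ii$
generate $J_\ii$. By Lemma~\ref{lem-runs}, $e_\ii(R(\nu)/J_\ii)e_\ii$ is a
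quotient of $e_\ii N_\ii e_\ii$, so (b) shows that the family $(e_\ii)$ is
triangular. Now use Lemma~\ref{lem-triangular} and (c).
\end{proof}

\subsection{The algebra isomorphism $\gamma$}

We recall the necessary material from~\cite[Chapter 1]{Lus}, where $v=q^{-1}$.
Let $\pf$ be the free $\Q(q)$-algebra on the $\theta_i$, graded by
$|\theta_i|=i$, and write $\theta_\ii=\theta_{i_1}\cdots\theta_{i_m}$. Multiply
homogeneous elements of $\pf\otimes\pf$ by the rule
\begin{equation}\label{eq-twist}
 (y_1\otimes y_2)(z_1\otimes z_2)=q^{-|y_2|\cdot|z_1|}\,y_1z_1\otimes y_2z_2 .
\end{equation}
The coproduct $r\colon\pf\to\pf\otimes\pf$ is the algebra homomorphism with
$r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. Expanding a product gives
\begin{equation}\label{eq-r}
 r(\theta_\kk)=\sum_Y q^{d(Y)}\,\theta_{\kk_Y}\otimes\theta_{\kk_{Y'}} .
\end{equation}
There is a symmetric bilinear form on $\pf$ for which distinct weight spaces are
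orthogonal and
\[
 (1,1)=1,\qquad(\theta_i,\theta_i)=\frac1{1-q^2},\qquad
 (yy',z)=(y\otimes y',r(z)),
\]
the form on $\pf\otimes\pf$ being the product of the forms on the factors. Its
radical $\rad$ is an ideal, and $r$ descends to $\ff=\pf/\rad$. The quantum
Gabber--Kac theorem~\cite[Theorem 33.1.3]{Lus} states that $\rad$ is generated by
the Serre elements~\eqref{eq-serre}, that is, $\ff=U^-$. Each weight involves
only finitely many vertices, so all of this applies to infinite graphs too.

Since $K_0(R)$ is free, it embeds in
$K_0(R)_{\Q(q)}=K_0(R)\otimes_{\Z[q,q^{-1}]}\Q(q)$. Let
\[
 \varphi\colon\pf\longrightarrow K_0(R)_{\Q(q)},\qquad
 \theta_\ii\longmapsto[P_\ii].
\]
This is a homomorphism of $\N[I]$-graded algebras. For $\jj\in\seq(\nu)$, the
rule $\chr_\jj[P]=\gdim1_\jj P$ defines a $\Q(q)$-linear map from
$K_0(R(\nu))_{\Q(q)}$ to $\Q((q))$.

\begin{lem}\label{lem-form}
For $z\in\pf$ of weight $\nu$ and $\jj\in\seq(\nu)$ we have
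$\chr_\jj\,\varphi(z)=(\theta_\jj,z)$.
\end{lem}

\begin{proof}
We must show that $\gdim1_\jj P_\kk=(\theta_\jj,\theta_\kk)$. This holds for
$|\nu|\le1$, because $R(0)=\Bbbk$ and $R(i)=\Bbbk[x_1]$. For $|\nu|>1$ cut $\jj$
into two nonempty pieces $\jj'\jj''$. By Proposition~\ref{prop-res}
and~\eqref{eq-r}, respectively, both sides obey the recursion
\[
 C(\jj,\kk)=\sum_Y q^{d(Y)}\,C(\jj',\kk_Y)\,C(\jj'',\kk_{Y'}),
\]
where $C$ is zero on sequences of different weights.
\end{proof}

\begin{prop}\label{prop-kernel}
The kernel of $\varphi$ is $\rad$.
\end{prop}

\begin{proof}
Lemma~\ref{lem-form} gives $\ker\varphi\subset\rad$. For the opposite inclusion
it suffices to show that $\varphi$ kills the Serre elements. If $i\cdot j=0$,
then $\tau_1\in R(i+j)$ has degree zero and square $1$, so $P_{ij}\cong P_{ji}$.

Let $i\cdot j=-1$. Relation~\eqref{eq-braid} reads
\[
 1_{iji}=\tau_1\,1_{jii}\,\tau_2\tau_1-\tau_2\,1_{iij}\,\tau_1\tau_2\;\in J_{iji}.
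\]
By Theorem~\ref{thm-span}, $K_0(R(2i+j))$ has rank at most $2$. The weight $2i+j$
part of $\pf$ has dimension $3$, so it contains a nonzero element of
$\ker\varphi$. This element lies in $\rad$, whose weight $2i+j$ part is the line
through the Serre element. Hence $\varphi$ kills that element.
\end{proof}

Thus $\varphi$ induces an injective algebra homomorphism
$\ff\to K_0(R)_{\Q(q)}$. It takes $\theta_i^{(n)}$ to $[P_{i^{(n)}}]$ by
Proposition~\ref{prop-nil}, and so it maps $\Af$ onto $K_0(R)$ by
Theorem~\ref{thm-span}. We have obtained an isomorphism of $\N[I]$-graded
algebras
\[
 \gamma\colon\Af\longrightarrow K_0(R).
\]

\subsection{The coproduct}

Restriction takes values in $K_0(R(\nu)\otimes R(\nu'))$. To regard it as a
coproduct we need the following identification.

\begin{lem}\label{lem-tensor}
The outer tensor product induces an isomorphism
\[
 K_0(R(\nu))\otimes_{\Z[q,q^{-1}]}K_0(R(\nu'))\longrightarrow
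 K_0(R(\nu)\otimes R(\nu')).
\]
\end{lem}

\begin{proof}
Index the idempotents $e_\ii\otimes e_\jj$ by the product of the posets
$\seq(\nu)$ and $\seq(\nu')$. Modulo higher idempotents, the corner algebra at
$e_\ii\otimes e_\jj$ is a quotient of
$e_\ii(R(\nu)/J_\ii)e_\ii\otimes e_\jj(R(\nu')/J_\jj)e_\jj$. So the family is
triangular, and the map is onto by Lemma~\ref{lem-triangular}.

By Lemma~\ref{lem-form} and the nondegeneracy of the form on $\ff$, the
functionals $\chr_\ii$ take values in $\Q(q)$ and span the dual of
$K_0(R(\nu))_{\Q(q)}$. Hence the products $\chr_\ii\otimes\chr_\jj$ separate the
elements of the source. Each of them factors through the target, by
$[P]\mapsto\gdim(1_\ii\otimes1_\jj)P$. So the map is injective.
\end{proof}

Summing the functors $\Res_{\nu,\nu'}$ over all $\nu,\nu'$ now gives a map
$[\Res]\colon K_0(R)\to K_0(R)\otimes K_0(R)$. Proposition~\ref{prop-res}
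and~\eqref{eq-r} say that
\[
 [\Res]\circ\gamma=(\gamma\otimes\gamma)\circ r
\]
on every monomial $\theta_\kk$. These monomials span $\ff$ over $\Q(q)$, so the
identity holds on all of $\Af$. On both sides the counit is the projection to
weight zero. It follows that $[\Res]$, like $r$, is coassociative and is
multiplicative for the product~\eqref{eq-twist}, and that $\gamma$ is an
isomorphism of twisted bialgebras. Theorem~\ref{thm-main} is proved. \qed

\begin{rem}
Khovanov and Lauda also equip $K_0(R)$ with a bilinear form, for which
$([P_\jj],[P_\kk])=\gdim1_\jj P_\kk$, and with an antilinear bar involution
fixing every $[P_\kk]$. Lemma~\ref{lem-form} shows that $\gamma$ is an isometry.
It intertwines the bar involutions because the one on $\ff$ is antilinear and
fixes every $\theta_\kk$.
\end{rem}

\begin{rem}
Simple modules played no part above, but their basic properties can be read off
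from Lemma~\ref{lem-runs}. Let $S$ be a simple graded $R(\nu)$-module, and let
$\ii$ be maximal with $1_\ii S\neq0$. Then $J_\ii S=0$, and $e_\ii S$ is a simple
graded module over $e_\ii(R(\nu)/J_\ii)e_\ii$. Up to shift, this algebra has just
one simple graded module, namely $\Bbbk$. Hence $e_\ii S$ is one-dimensional, $S$
is absolutely irreducible, and $\ii$ determines $S$ up to shift. This is a form
of the extremal word lemma of~\cite[Section 2.8]{KleCusp}, obtained here without
crystal operators.
\end{rem}

\end{document}
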